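# Approximating the Fréchet Distance Between Realistic Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Fréchet distance between two triangulated disks, or two triangulated spheres, can be approximated within a constant factor in polynomial time as soon as one of them is realistic. The other may be arbitrary. A surface is realistic if it has bounded *ply*, which means that only a bounded number of its sheets pass through any ball. Convex polytopes, terrains of bounded slope and surfaces glued from a bounded number of patches of bounded slope all qualify. Sharp folds, thin tubes and self-intersections are allowed. For ply $c$ the approximation factor is $O(c)$, whatever the number of triangles. The algorithm rests on a theorem about all spheres: up to a constant factor, the homeomorphism in the definition of the Fréchet distance can be replaced by a discontinuous map that roughly preserves connectivity and orientation. Finding such a map then reduces to graph isomorphism with bounded color classes. We also treat closed surfaces of any genus, provided that one of them has bounded ply and no thin necks.

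## 1 Introduction

The *Fréchet distance* compares two shapes by matching their points continuously and one-to-one, and it charges for the matched pair that is farthest apart. For curves the matching is a simultaneous walk along both, and an optimal walk can be found in polynomial time [2]. The points of a surface have no order to walk in, and much less is known.

Godau [17] proved that the problem is NP-hard even if one of the surfaces is a single triangle. It is also NP-hard for terrains and for polygons with holes [6], and it is NP-hard to approximate within a factor below 2 for surfaces in $\mathbb R^1$ [8]. The distance is upper semi-computable [1], and it was later shown to be computable [21, 22, 23]. Nayyeri and Xu [21] give $(1+\varepsilon)$-approximations whose running time is exponential in the ratio of the area to the squared distance. Polynomial-time algorithms have been published for simple polygons [7] and for polygons with a constant number of holes [20]. Cook, Driemel, Har-Peled, Sherette and Wenk [12] give a 9-approximation for folded polygons. These three algorithms need both surfaces to be free of interior vertices. We know of no published polynomial-time constant-factor approximation even for a triangle against an arbitrary disk.

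Our contribution is an algorithm for general meshes under a mild assumption on only one of the two inputs. The assumption, bounded ply, plays the role that $c$-packedness plays for curves [15]. It is close to the regularity condition of David and Semmes [13]. By Godau's result, an exact polynomial-time algorithm for this class would imply P = NP.

In Section 3 we show that a continuous map of degree one which is roughly injective can be untangled into a homeomorphism at constant cost. In Section 4 we remove the continuity assumption for spheres. Neither section restricts the ply. In Section 5 we obtain the main result, Theorem 3: an $O(c)$-approximation for disks and spheres of ply $c$, in polynomial time for every fixed $c$. In Section 6 we turn to higher genus.

Several ideas have antecedents. Section 3 is a quantitative form of Youngs' theorem that monotone maps of surfaces are limits of homeomorphisms [24]. Jakobsche [18] proved a controlled theorem of this kind, with bounds that depend on the target surface. We need a linear bound that is the same for all surfaces. For real-valued functions, related comparisons are known through Reeb graphs [4, 5, 14]. Isomorphism testing has been used for the Fréchet distance between graphs [9].

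## 2 Preliminaries

A *surface* is a continuous map $P:X\to\mathbb R^d$, where $X$ is a compact connected oriented 2-manifold. It is *triangulated* if it is affine on the triangles of a given triangulation of $X$, with rational vertex coordinates. Triangles may intersect or degenerate. Given a second surface $Q:Y\to\mathbb R^d$, the *cost* of a map $h:X\to Y$ is $\sup_x\|P(x)-Q(h(x))\|$. The Fréchet distance $\delta_F(P,Q)$ is the infimum of the cost over all orientation-preserving homeomorphisms.

The dimension $d$ is fixed, and the constants in $O(\cdot)$ depend only on $d$. We use the maximum norm, so the closed ball $B(p,r)$ is a cube. Any other norm changes only the constants. Surfaces are closed unless they are called disks, and homeomorphisms preserve orientation. Homology has rational coefficients.

### 2.1 Folded Polygons Algorithm Summary

The approximation in [12] has two steps. It first solves a relaxed problem, in which each diagonal of $P$ is sent to a curve in $Q$ and these curves may cross. It then removes the crossings one ear at a time. Both steps use that the diagonals cut $P$ like a tree. We keep the plan of relaxing and then untangling, but we need a different relaxation and a different way to untangle.

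### 2.2 Size and Ply

The *size* of a set $A\subseteq X$ is the diameter of $P(A)$. As for Reeb graphs [5], we let $d_P(x,x')$ be the infimum of the sizes of paths from $x$ to $x'$. This is a continuous pseudometric, and its open balls are path-connected. Distances between points of $X$ refer to $d_P$, and those in $Y$ to $d_Q$.

The *ply* of $P$ is the least $c$ such that, for all $p$ and all $r>0$, at most $c$ components of $P^{-1}(B(p,2r))$ meet $P^{-1}(B(p,r))$. For a disk we require the same bound for the boundary curve.

Suppose that $X$ is covered by $k$ sets with the following property: two points of the same set whose images are $\ell$ apart are joined in $X$ by a path of size at most $\kappa\ell$, where $\kappa\ge1$. Cutting $B(p,r)$ into cubes of side at most $r/\kappa$ shows that at most $O(k\kappa^d)$ components meet it. This gives several examples.

* A triangle, or a terrain of bounded slope over a convex polygon, has constant ply. For the boundary, split the polygon into four monotone chains.
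* The boundary of a convex polytope in $\mathbb R^3$ has constant ply, however thin it is. Group the facets into $O(1)$ classes of nearly equal normals. A segment between two points of one class can be pushed to the boundary along the normal.
* A closed surface glued from $k$ terrains of bounded slope over convex polygons has ply $O(k)$. The patches may be rotated, may nearly touch and may cross.

### 2.3 Shifted Grids

The next two lemmas follow from the familiar device of shifted grids [10]. Their proofs are in Appendix A.

**Lemma 1.** *Suppose that every point of $Y$ is at distance less than $R$ from one of $y_1,\dots,y_m$. Then there is a graph embedded in $Y$, possibly with loops and parallel edges, whose vertices are exactly the $y_i$ and whose faces are open disks of size $O(R)$.*

**Lemma 2.** *Let $D_1,\dots,D_k$ be disjoint closed disks in $Y$, and let $D'_1,\dots,D'_k$ be another such family. Suppose that each $D_i\cup D'_i$ lies in a connected set of size at most $R$. Then some homeomorphism $Y\to Y$ of cost $O(R)$ takes each $D_i$ onto $D'_i$.*

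## 3 Untangling Continuous Maps

We start with a weak form of Kneser's theorem on the degree [19]. It does not ask for a homotopy, so it has a short proof.

**Lemma 3.** *Let $U$ and $V$ be compact connected oriented 2-manifolds with $\partial V\neq\emptyset$. Let $\varphi:(U,\partial U)\to(V,\partial V)$ have degree one, and let $y\in\operatorname{int}V$. Then there is a map $U\to V$ that agrees with $\varphi$ on $\partial U$ and is a homeomorphism over a neighborhood of $y$.*

*Proof.* The map $\varphi^*$ preserves the cup product pairing on $H^1(V,\partial V)$, whose rank is twice the genus. So the genus of $U$ is at least that of $V$.

For each circle $b$ of $\partial V$, the circles of $\partial U$ that map to $b$ have degrees summing to one. Join them into a tree by arcs and take a thin neighborhood $U_b$. The $U_b$ can be chosen disjoint. Each is planar and has one new boundary circle $b'$.

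The rest of $U$ is connected and has the genus of $U$. Map it onto $V$, taking each $b'$ to $b$, by collapsing the surplus handles to a point other than $y$. The degrees on $\partial U_b$ now sum to zero, so the map extends over $U_b$ with values in the circle $b$. ∎

**Theorem 1.** *Let $X$ and $Y$ have the same genus. Let $\varphi:X\to Y$ be a continuous map of degree one and cost at most $\varepsilon$ such that*
$$d_P(x,x')\le d_Q(\varphi(x),\varphi(x'))+\varepsilon\qquad\text{for all }x,x'.$$
*Then there is a homeomorphism $h$ with $d_Q(h(x),\varphi(x))=O(\varepsilon)$ for all $x$. In particular, $\delta_F(P,Q)=O(\varepsilon)$.*

*Proof.* After a small perturbation and a doubling of $\varepsilon$, we may work with piecewise linear maps in general position. Choose a maximal set $y_1,\dots,y_m\in Y$ with pairwise distances at least $10\varepsilon$. Let $V_i$ be a compact connected subsurface that lies between the open balls of radii $4\varepsilon$ and $5\varepsilon$ around $y_i$. The $V_i$ are disjoint. If $V_i=Y$, any homeomorphism will do, so assume $\partial V_i\ne\emptyset$.

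Two points of $\varphi^{-1}(y_i)$ are joined by a path of size less than $2\varepsilon$. The image of this path has size less than $4\varepsilon$ and so stays in $V_i$. Hence $\varphi^{-1}(y_i)$ lies in a single component $U_i$ of $\varphi^{-1}(V_i)$, and $\varphi:U_i\to V_i$ has degree one. Apply Lemma 3 on every $U_i$. We obtain a map $\psi$, within distance $O(\varepsilon)$ of $\varphi$, that is a homeomorphism over a neighborhood of each $y_i$. Let $x_i=\psi^{-1}(y_i)$.

Let $G$ be the graph of Lemma 1 on the vertices $y_i$, and make $\psi$ transverse to its edges. The preimage of an open edge is a 1-manifold with exactly two ends, one for each end of the edge. It therefore consists of one arc and some closed curves. Discard the closed curves. The arcs form a graph $G'$ on the $x_i$ that is isomorphic to $G$ and has the same cyclic orders at the vertices.

The isomorphism extends to a homeomorphism between thin neighborhoods of $G'$ and $G$. Since $\chi(X)=\chi(Y)$, the complement of the neighborhood of $G'$ has Euler characteristic equal to its number of boundary circles. So it is a union of disks, and the isomorphism extends to a homeomorphism $h:X\to Y$.

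Now let $x$ lie in the closure of a face $F'$ of $G'$, and let $F=h(F')$. Some $y_i$ is at distance less than $10\varepsilon$ from $\varphi(x)$, and $\varphi(x_i)\in V_i$. The hypothesis gives $d_P(x,x_i)<16\varepsilon$. A path of that size from $x$ to $x_i$ meets $\partial F'$ at some point $x'$. Then $d_Q(\varphi(x),\varphi(x'))\le18\varepsilon$, and $\varphi(x')$ is within $O(\varepsilon)$ of $\psi(x')\in\partial F$. The closure of $F$ has size $O(\varepsilon)$ and contains $h(x)$. The bound follows. ∎

## 4 Coarse Equivalences

Our algorithm will not produce a continuous map, so we relax the problem further. Preserving distances is not enough. A large bubble attached by a thin neck can be reflected with little change to $d_P$, and we must rule this out.

Let $\mathcal R$ be the simplicial complex whose simplices are the finite subsets of $Y$ of $d_Q$-diameter at most $2\varepsilon$. A triangulation of $Y$ with triangles of size at most $\varepsilon$ is a subcomplex of $\mathcal R$. Its fundamental cycle defines a class $[Y]\in H_2(\mathcal R)$. In the same way, a map $f$ that satisfies (E2) below sends a fine triangulation of $X$ simplicially into $\mathcal R$ and defines a class $f_*[X]$. These classes do not depend on the triangulations, because two fundamental cycles are homologous through small simplices.

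A map $f:X\to Y$, not necessarily continuous, is an *$(\varepsilon,L)$-equivalence* if the following hold.

* **(E1)** It has cost at most $\varepsilon$.
* **(E2)** $|d_Q(f(x),f(x'))-d_P(x,x')|\le\varepsilon$ for all $x,x'$.
* **(E3)** Every point of $Y$ is within distance $\varepsilon$ of a point of $f(X)$.
* **(E4)** For every $y\in Y$, the class $f_*[X]-[Y]$ is represented by a cycle whose vertices are all farther than $L\varepsilon$ from $y$.

A homeomorphism of cost at most $\delta$ is a $(2\delta,L)$-equivalence for every $L$. For spheres there is a converse.

**Theorem 2.** *If $X$ and $Y$ are spheres and there is an $(\varepsilon,250)$-equivalence $f:X\to Y$, then $\delta_F(P,Q)=O(\varepsilon)$.*

We would like to extend $f$ continuously over the triangles of $X$ and use Theorem 1. This fails at a thin neck of $Y$, where a small loop bounds no small disk. So we first cut both spheres along matching small circles.

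### 4.1 Cutting Thin Necks

We use a layering in the style of [11]. A *step* is a pair of points of $Y$ at distance less than $10\varepsilon$. Fix a root $o\in f(X)$, and let $u(y)$ be the least number of steps from $o$ to $y$. A *$t$-branch* is a class of points of $\{u\ge t\}$ that are connected by steps inside $\{u\ge t\}$. We carry these notions over to $X$ through $f$. Thus $u(x)=u(f(x))$, and $x$ lies in a subset of $Y$ if $f(x)$ does.

Paths can be transferred from $Y$ to $X$:

**(T)** For a path $\beta$ from $f(x)$ to $f(x')$ there is a path from $x$ to $x'$ such that, for each of its points $z$, the point $f(z)$ is less than one step from $\beta$.

To see this, subdivide $\beta$ into points $y_i$ less than $\varepsilon$ apart. Pick $x_i$ with $d_Q(f(x_i),y_i)\le\varepsilon$, starting with $x$ and ending with $x'$. By (E2), consecutive $x_i$ are joined by paths of size less than $4\varepsilon$. The map $f$ sends these paths to within $6\varepsilon$ of $\beta$.

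**Lemma 4.** *Let $t\ge0$.*

1. *A connected subset of $X$ or $Y$ on which $u\ge t$ lies in one $t$-branch.*
2. *Two points of $Y$ in the same $t$-branch are joined by a path on which $u\ge t-1$. In $X$ the same holds with $u\ge t-2$.*
3. *There are compact connected subsurfaces $X_t\subseteq X$ and $Y_t\subseteq Y$ that contain $\{u\le t\}$ in their interiors and on which $u\le t+2$.*

*Proof.* Sufficiently close points are within one step of each other, which gives (1). For (2), replace each step by a path of size less than $10\varepsilon$ and apply (T). In the same way, each point with $u\le t$ is joined to the root, or to a fixed preimage of it, by a path on which $u\le t+1$. A thin neighborhood of the closure of the union of these paths gives (3). ∎

Let $C$ be a $t$-branch, where $t$ is a positive multiple of 10. Its *parent* is the $(t-5)$-branch that contains it. Its *band* is the set of points of the parent with $u\le t+2$. We call $C$ *thin* if it meets $f(X)$ and its band has $d_Q$-diameter at most $500\varepsilon$.

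**Lemma 5.** *The thin branches $C$ can be assigned closed disks $D_C\subseteq X$ and $D'_C\subseteq Y$ with the following properties.*

1. *If $C$ is a $t$-branch, then $u\ge t-4$ on both disks and their boundaries lie in the band of $C$. A point outside the band lies in the disk if and only if it lies in $C$.*
2. *Nested branches get strictly nested disks, and disjoint branches get disjoint disks.*

*Proof.* We treat $X$, and $Y$ is handled in the same way. Fix $t$. Since $X$ is a sphere, the components of $X\setminus\operatorname{int}X_{t-5}$ are disjoint closed disks, which we call *outer*. So are the components of $X\setminus\operatorname{int}X_t$, which we call *inner*. Each inner disk lies in one $t$-branch and in the interior of an outer disk.

Let $C$ be a thin $t$-branch. Its points in $X$ are joined by paths with $u\ge t-2$, and such paths avoid $X_{t-5}$. So these points lie in a single outer disk $E$. On $E$ we have $u\ge t-4$, so $E$ lies in the parent of $C$.

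Inside $E$, join the inner disks that lie in $C$ into a tree by arcs that avoid the other inner disks. Let $D_C$ be a thin neighborhood of this tree. If there is no such inner disk, take a tiny disk in $E$ away from the inner disks. Removing a tree of disks does not disconnect $E$, so we can do this disjointly for all thin $t$-branches.

The part of $E$ outside the inner disks lies in the band, and every point with $u>t+2$ lies in an inner disk. This proves (1). A disk chosen at a level $t'\ge t+10$ has $u\ge t+6$. It therefore misses the band of $C$ and lies in one $t$-branch. So (1) implies (2). ∎

### 4.2 Mapping the Pieces

The circles $\partial D_C$ cut $X$ into closed *pieces* $X^j$, and the circles $\partial D'_C$ cut $Y$ into pieces $Y^j$. By Lemma 5 the pieces correspond. Each piece is a sphere with disjoint disks removed, which we call its *holes*. The holes of corresponding pieces correspond as well.

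For each thin $C$, fix a cube $K_C$ of side $O(\varepsilon)$ that contains $P(\partial D_C)$ and $Q(\partial D'_C)$. Define a new surface $P_j:X\to\mathbb R^d$ as follows. On $X^j$ it equals $P$. On the hole bounded by $\partial D_C$ it is $P$ followed by coordinatewise projection onto $K_C$. Define $Q_j$ in the same way, with the same cubes. Note that $\|Q_j(y)-Q(y)\|\le d_Q(y,Y^j)$, and similarly for $P_j$.

**Lemma 6.** *For each $j$ the following hold.*

1. *A connected subset of $Y$ of size $s$ has $Q_j$-size at most $3s$.*
2. *If $f(x)$ and $y$ are within one step, then $\|P_j(x)-Q_j(y)\|=O(\varepsilon)$.*
3. *A loop in $Y$ of size less than $6\varepsilon$ can be contracted in a set $T$ of $Q_j$-size $O(\varepsilon)$. Moreover, every point of $T\cap\operatorname{int}Y^j$ is within distance $220\varepsilon$ of every point of the loop.*

*Proof.* (1) If the set lies in one hole, the projection does not increase its size. Otherwise it meets the boundary of every hole that it enters, so the projections move its points by at most $s$.

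(2) This is clear if $x$ and $y$ both lie in the pieces, or lie in corresponding holes. In the remaining case there is a circle $\partial D_C$ of $X^j$ for which exactly one of $x\in D_C$ and $y\in D'_C$ holds. If $f(x)$ and $y$ were both outside the band of $C$, they would be both in $C$ or both not in $C$. This contradicts Lemma 5(1), so one of them is in the band. Then $x$ is within $O(\varepsilon)$ of $\partial D_C$, and $y$ is within $O(\varepsilon)$ of $\partial D'_C$. Hence $P_j(x)$ and $Q_j(y)$ are within $O(\varepsilon)$ of $P(x)$ and $Q(y)$.

(3) After a negligible homotopy the loop misses $o$. Enclose it in a compact connected subsurface $\Lambda$ of size less than $10\varepsilon$ with $o\notin\Lambda$. Let $T$ be the disk obtained by removing from $Y$ the component of $Y\setminus\Lambda$ that contains $o$. Let $m$ be the minimum of $u$ on $\Lambda$, so that $u\le m+1$ on $\Lambda$.

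Take $y\in T$, and realize a shortest chain of steps from $o$ to $y$ by paths of size less than $10\varepsilon$. These paths meet $\Lambda$, and they cannot do so before step number $m$. Therefore
$$d_Q(y,\Lambda)\le10\varepsilon\,(u(y)-m+1).$$

Let $t$ be the multiple of 10 with $m+8\le t\le m+17$. By the inequality, the points of $T$ with $u\le t+2$ are within $200\varepsilon$ of $\Lambda$. Now consider a point $y\in T$ with $u(y)>t+2$, and let $C$ be its $t$-branch. By Lemma 4(2), the points of the parent of $C$ are joined to $y$ by paths with $u\ge m+2$. These paths miss $\Lambda$, so the parent lies in $T$. The band of $C$ is thus within $200\varepsilon$ of $\Lambda$. By (E3), $C$ meets $f(X)$. So $C$ is thin, and $y\in D'_C$.

We have covered $T$ by points within $200\varepsilon$ of $\Lambda$ and by disks $D'_C$ whose boundaries are within $200\varepsilon$ of $\Lambda$. If none of these disks contains $Y^j$, then each of them lies in a hole of $Y^j$, and $T$ is as required. If one of them contains $Y^j$, the loop lies outside that disk, because $u\le m+1<t-4$ on the loop. The loop then lies in the hole of $Y^j$ that contains $o$, and we use this hole in place of $T$. ∎

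*Proof of Theorem 2.* Fix $j$. We first find a homeomorphism $h_j:X\to Y$ with
$$d_{Q_j}(h_j(x),f(x))=O(\varepsilon)\quad\text{for all }x.\tag{1}$$
If $\operatorname{int}Y^j$ has $d_Q$-diameter at most $500\varepsilon$, then all of $Y$ has $Q_j$-size $O(\varepsilon)$ and any homeomorphism works. So assume that the diameter is larger.

Define a continuous map $\pi$ from the 2-skeleton of $\mathcal R$ to $Y$. Send each vertex to itself and each edge to a path of size less than $3\varepsilon$. Fill in each triangle by Lemma 6(3). On one fixed fine triangulation of $Y$ we may take $\pi$ to be the identity. Let $\varphi$ be the composition of $\pi$ with the simplicial map that $f$ defines on a fine triangulation of $X$.

We claim that $\varphi$ has degree one. The image under $\pi$ of the boundary of a tetrahedron meets $\operatorname{int}Y^j$ only within $222\varepsilon$ of a vertex. It misses a point of $Y$ and so has degree zero. Hence the degree of $\pi$ on a 2-cycle depends only on its class in $H_2(\mathcal R)$. On $[Y]$ the degree is one. Apply (E4) to a point $y\in\operatorname{int}Y^j$. It represents $f_*[X]-[Y]$ by a cycle whose image misses $y$. The claim follows.

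By Lemma 6 we have $d_{Q_j}(\varphi(x),f(x))=O(\varepsilon)$, and $\varphi$ has cost $O(\varepsilon)$ as a map from $P_j$ to $Q_j$. By (T) and Lemma 6(2),
$$d_{P_j}(x,x')\le d_{Q_j}(f(x),f(x'))+O(\varepsilon).$$
So Theorem 1 applies to $P_j$, $Q_j$ and $\varphi$, and it gives (1).

By (1) and Lemma 6(2), $h_j$ has cost $O(\varepsilon)$ from $P_j$ to $Q_j$. Let $H$ and $H'$ be corresponding holes. Both $h_j(H)$ and $H'$ have $Q_j$-size $O(\varepsilon)$. They are within $d_{Q_j}$-distance $O(\varepsilon)$ of each other, because $f(\partial H)$ and $\partial H'$ lie in the same band. By Lemma 2 we may assume that $h_j(H)=H'$ for all holes. Then $h_j$ restricts to a homeomorphism $X^j\to Y^j$ of cost $O(\varepsilon)$ from $P$ to $Q$.

On each circle $\partial D_C$, the two adjacent pieces give two orientation-preserving homeomorphisms onto $\partial D'_C$. These are isotopic, and we insert the isotopy in a thin collar. Both circles have size $O(\varepsilon)$, so the resulting homeomorphism $X\to Y$ has cost $O(\varepsilon)$. ∎

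## 5 Constant Factor Approximation Algorithm

In this section $P$ and $Q$ are triangulated, $P$ has ply at most $c$, and $L$ is a fixed integer. Given $\delta>0$, we put
$$\rho=8(c+1)\delta.$$
We describe a test that accepts if $\delta_F(P,Q)<\delta$, and that accepts only if there is a $(25\rho,L)$-equivalence.

### 5.1 Stable Sheets

An *$(r,r')$-sheet* of $P$ at $p$ is a component of $P^{-1}(B(p,r'))$ that meets $P^{-1}(B(p,r))$. Its *core* is its intersection with $P^{-1}(B(p,r))$. The number of sheets cannot grow when $r$ decreases or $r'$ increases. We call $(r,r')$ *stable* at $p$ if $P$ has as many $(r+\delta,r'-\delta)$-sheets at $p$ as $(r-\delta,r'+\delta)$-sheets.

**Lemma 7.** *Let $(r,r')$ be stable at $p$, and let $h$ be a homeomorphism of cost less than $\delta$. Then there is a bijection $g$ from the $(r,r')$-sheets of $P$ at $p$ to those of $Q$ such that $h$ maps the core of each sheet $s$ into $g(s)$.*

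*Proof.* Let $Z=P^{-1}(B(p,r+\delta))$. Stability has two consequences. First, points of $Z$ that are connected in $P^{-1}(B(p,r'+\delta))$ are already connected in $P^{-1}(B(p,r'-\delta))$. Second, each resulting class of points of $Z$ meets $P^{-1}(B(p,r-\delta))$. So these classes correspond to the $(r,r')$-sheets of $P$.

The set $h^{-1}(Q^{-1}(B(p,r')))$ lies between the two preimages in the first statement. Hence two points of $Z$ are in the same class exactly when their images are connected in $Q^{-1}(B(p,r'))$. The image of each class meets $Q^{-1}(B(p,r))$, and this set is contained in $h(Z)$. So the classes also correspond to the $(r,r')$-sheets of $Q$. ∎

For $b\in\{\rho,5\rho\}$, consider the pairs $(b-i\delta,\,2b+i\delta)$ with $0\le i\le2c+2$. For $i=0$ there are at most $c$ sheets of $P$ at $p$. The count cannot drop in all of the $c+1$ passages from an even $i$ to $i+2$, so the pair is stable for some odd $i$. Take the least such $i$.

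We use these radii, chosen from $P$, for both surfaces. The sheets obtained from $b=\rho$ are called *small*, and those from $b=5\rho$ are called *big*. Their radii satisfy
$$\text{small: }\ \tfrac34\rho\le r\le\rho,\ \ r'\le\tfrac94\rho;\qquad\qquad\text{big: }\ r\ge\tfrac{19}4\rho,\ \ r'\le\tfrac{41}4\rho .$$

If $\|q-q'\|\le2\rho$, every small sheet at $q'$ lies in the core of one big sheet at $q$. Two small sheets at such points $q$ and $q'$ are *adjacent* if they lie in a common big sheet at $q$ or at $q'$. Small sheets with intersecting cores are adjacent.

### 5.2 The Sheet Structure

For $p\in\mathbb R^d$, take the small sheets of $P$ at all points of the grid $p+\rho\mathbb Z^d$. Let $N_p$ be the simplicial complex whose simplices are the sets of pairwise adjacent sheets among them.

A *labelling* is a triangulation of $X$ in which each vertex is assigned a sheet whose core contains all triangles at that vertex. It defines a simplicial map $X\to N_p$. Every labelling sends a point $x$ into the simplex formed by the sheets whose cores contain $x$. So all labellings give homotopic maps, and the image of the fundamental cycle has a well-defined class $z_P\in H_2(N_p)$.

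The *standard* labelling uses triangles of size at most $\rho/8$. It assigns to each vertex the sheet that contains it at a nearest grid point. The triangles at that vertex then stay within $\frac58\rho$ of the grid point.

Put $m=25L+1$. The *window* of $p$ consists of the sheets at the points $p+\rho v$ with $\|v\|\le m$. Consider the chains of $N_p$ modulo the simplices that have no vertex in the window. They involve only positions $v$ with $\|v\|\le m+2$. Declare the oriented triangles to be orthonormal, and project a cycle representing $z_P$ onto the orthogonal complement of the relative boundaries. This gives each oriented triangle a rational *weight*. The weights are determined by the relative class of $z_P$, and they determine it. We make the same definitions for $Q$.

The grid may have exponentially many relevant points, but only polynomially many situations occur. Form the arrangement of the facet hyperplanes of the polytopes $\tau+B(0,i\delta)$. Here $\tau$ ranges over the images of the vertices, edges and triangles of both surfaces, and $1\le i\le11\rho/\delta$. We call its relatively open faces *cells*. Within a cell, the simplices met by each cube $B(p,i\delta)$ do not change. So the stable radii and the sheets, viewed as sets of triangles, depend only on the cell.

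Next overlay the translates of this arrangement by the vectors $-\rho v$ with $\|v\|\le m+2$. We call the faces of the overlay *types*. The adjacencies at these positions depend only on the type of $p$. So do the weights. Indeed, a standard labelling remains a labelling when $p$ moves slightly within its type, it then gives the same relative cycle, and types are connected.

The *sheet structure* of $P$ has one element for each cell and each small sheet at that cell. The element is colored by the cell. For each type, and each pair or triple of positions, the structure records the adjacencies and the weights among the corresponding elements. Our test accepts if the sheet structures of $P$ and $Q$ are isomorphic. That is, it asks for bijections between the small sheets of $P$ and $Q$, one for each cell, that preserve all records.

Since $d$ is fixed, there are polynomially many cells and types. We compute the records at one point of each type. For the weights it suffices to subdivide the part of the surface near the window by a grid of side $\rho/8$, use the standard labelling, and solve a linear system.

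We reject at once if some cell has different numbers of sheets for $P$ and $Q$. Otherwise we encode each recorded tuple as a new vertex, colored by its type, positions and value. We join this vertex to the members of the tuple by paths whose colors give their order. The test is now an isomorphism test for two graphs of polynomial size whose color classes have at most $c^3$ vertices. It takes polynomial time for fixed $c$ by Furst, Hopcroft and Luks [16], and quasi-polynomial time for arbitrary $c$ by Babai [3].

### 5.3 Correctness

**Lemma 8.** *If $\delta_F(P,Q)<\delta$, the test accepts.*

*Proof.* Let $h$ have cost less than $\delta$. Lemma 7 gives bijections $g_p$ on the small sheets and on the big sheets at every $p$.

A small sheet $s$ at $p$ contains a point $x$ with $P(x)\in B(p,r-\delta)$. Both $P(x)$ and $Q(h(x))$ lie in the interior of $B(p,r)$. So the triangles containing $x$ and $h(x)$ still determine the image of $s$ at nearby points of the same cell. Hence $g_p$ is constant on each cell.

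Suppose that a small sheet $s$ at $q'$ lies in a big sheet $S$ at $q$, where $\|q-q'\|\le2\rho$. Then $h$ maps the core of $s$ into both $g_{q'}(s)$ and $g_q(S)$. So $g_{q'}(s)\subseteq g_q(S)$. It follows that adjacency and non-adjacency are preserved.

Finally, $\frac58\rho+\delta<\frac34\rho$. So $h$ carries a standard labelling of $X$ to a labelling of $Y$, with labels changed by $g$. Thus $g$ takes $z_P$ to $z_Q$ and preserves the weights. ∎

**Lemma 9.** *If the test accepts, there are $(25\rho,L)$-equivalences from $P$ to $Q$ and from $Q$ to $P$.*

*Proof.* The argument is symmetric, so we construct $f:X\to Y$. Put $\varepsilon=25\rho$. On the grid $\rho\mathbb Z^d$ the isomorphism identifies the small sheets of $P$ with those of $Q$, and it identifies the two complexes. Call the common complex $N$.

For each sheet $s$, pick a point $y_s$ in its core in $Y$. For a point $x$ of $X$ or $Y$, let $s(x)$ be the sheet containing it at a nearest grid point. Put $f(x)=y_{s(x)}$. The cost of $f$ is at most $2\rho$, which gives (E1).

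Take a path in $X$ from $x$ to $x'$, of size $\ell$. Along a fine subdivision, consecutive sheets $s(\cdot)$ have intersecting cores, so they are equal or adjacent. In $Y$ the corresponding points $y_s$ therefore lie in a common big sheet, at a grid point within $\rho$ of the image of the path. Chaining these big sheets gives a path from $f(x)$ to $f(x')$ of size at most $\ell+23\rho$. The same argument works from $Y$ to $X$, with $s(x)$ and $s(x')$ as the first and last sheets. This gives (E2).

Given $y\in Y$, take $x$ in the core of $s(y)$ in $X$. Then $s(x)$ and $s(y)$ are equal or adjacent. So $f(x)$ and $y$ lie in a common big sheet, whose size is at most $21\rho$. This gives (E3).

For the same reason, $s\mapsto y_s$ is a simplicial map $N\to\mathcal R$. It takes $z_P$ to $f_*[X]$, as we see from a standard labelling. It also takes $z_Q$ to $[Y]$. Indeed, replacing each vertex $y$ of a fine triangulation of $Y$ by $y_{s(y)}$ moves it by at most $5\rho$, so each triangle and its image span a simplex of $\mathcal R$.

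Given $y$, let $p$ be a grid point nearest to $Q(y)$. The weights at $p$ agree. So $z_P-z_Q$ is represented by a cycle with no vertex in the window of $p$. Each vertex $s$ of this cycle satisfies
$$d_Q(y_s,y)\ge\|Q(y_s)-Q(y)\|\ge(m-\tfrac12)\rho>L\varepsilon.$$
This gives (E4). ∎

Disks are reduced to spheres by the following lemma, which is proved in Appendix B.

**Lemma 10.** *From triangulated disks $P$ and $Q$ in $\mathbb R^d$ we can compute triangulated spheres $\hat P$ and $\hat Q$ in $\mathbb R^{d+1}$ with*
$$\delta_F(\hat P,\hat Q)\le\delta_F(P,Q)\le7\,\delta_F(\hat P,\hat Q).$$
*Each sphere has at most three times the ply of its disk.*

Combining these lemmas with Theorem 2 gives our main result.

**Theorem 3.** *Let $P$ and $Q$ be two triangulated disks or two triangulated spheres in $\mathbb R^d$, and let $c$ be the smaller of their plies. We can compute a number $\Delta$ with*
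$$\delta_F(P,Q)\le\Delta\le O(c)\cdot\delta_F(P,Q).$$
*The running time is polynomial for every fixed $c$, and quasi-polynomial for unrestricted $c$.*

*Proof.* By Lemma 10 we may assume that we have spheres. The hyperplanes of Section 5.2 depend linearly on the radius. So we can compute both plies by sampling the faces of an arrangement in $(p,r)$-space. Let $P$ be the surface of ply $c$, and run the test with $L=250$. If it rejects, then $\delta_F(P,Q)\ge\delta$ by Lemma 8. If it accepts, then $\delta_F(P,Q)\le Kc\delta$ for a constant $K$, by Lemma 9 and Theorem 2.

It remains to choose $\delta$. Regard the overlay that defines the types as an arrangement in $(p,\delta)$-space. We can compute a rational $\delta_0>0$ of polynomial bit length that is smaller than every positive $\delta$-coordinate of a vertex. For $0<\delta\le\delta_0$ the cells and types correspond. The records are then the same, by the local constancy argument of Section 5.2.

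So if the test accepts $\delta_0$, it accepts all smaller values, and we output $0$. Otherwise we double $\delta$ until the test accepts. This takes polynomially many rounds, since $\delta_F(P,Q)$ is at most the diameter of the input. At the end we have $\delta/2\le\delta_F(P,Q)\le Kc\delta$, and we output $Kc\delta$. ∎

## 6 Surfaces of Higher Genus

We used that the surfaces are spheres only to cut thin necks. If one surface has no thin necks, the genus does not matter. For an integer $a\ge1$, call a surface *$a$-contractible* if, whenever $ar$ is less than the size of the whole surface, every loop of size less than $r$ can be contracted in a set of size at most $ar$.

**Theorem 4.** *Fix $a$ and $c$. Let $P$ and $Q$ be closed triangulated surfaces of the same genus, one of which is $a$-contractible and one of which has ply at most $c$. We can compute an $O(ac)$-approximation of $\delta_F(P,Q)$ in polynomial time. The factor does not depend on the genus.*

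*Proof.* Run the algorithm of Theorem 3 with $L=6a$. Lemma 9 provides equivalences in both directions. So it suffices to show that an $(\varepsilon,6a)$-equivalence $f:X\to Y$ implies $\delta_F(P,Q)=O(a\varepsilon)$ when $Q$ is $a$-contractible.

If $Y$ has size at most $12a\varepsilon$, any homeomorphism will do. Otherwise define $\pi$ and $\varphi$ as in the proof of Theorem 2, but fill each triangle within a set of size at most $6a\varepsilon$. The image of the boundary of a tetrahedron has size at most $12a\varepsilon$, so it misses a point of $Y$. As before, (E4) shows that $\varphi$ has degree one. The map $\varphi$ is within distance $O(a\varepsilon)$ of $f$. By (E1) and (E2), Theorem 1 applies with $O(a\varepsilon)$ in place of $\varepsilon$. ∎

## 7 Future Work

We have made no attempt to keep the constants or the exponent of the running time small. We also have not shown that the factor must grow linearly with the ply. That factor enters only through the choice of stable radii in Section 5.1.

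Theorem 4 does not cover surfaces of higher genus with thin handles or necks. A neck that does not separate the surface is not found by our layering, and tiny handles would have to be counted.

Finally, folded polygons can have unbounded ply, so Theorem 3 does not contain the 9-approximation of [12]. Theorems 1 and 2 place no restriction on the ply, and they may lead to one algorithm for both classes.

## References

1. H. Alt, M. Buchin. Can we compute the similarity between surfaces? *Discrete Comput. Geom.* 43, 2010.
2. H. Alt, M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5, 1995.
3. L. Babai. Graph isomorphism in quasipolynomial time. *STOC*, 2016.
4. U. Bauer, H. B. Bjerkevik, B. Fluhr. Quasi-universality of Reeb graph distances. *SoCG*, 2022.
5. U. Bauer, X. Ge, Y. Wang. Measuring distance between Reeb graphs. *SoCG*, 2014.
6. K. Buchin, M. Buchin, A. Schulz. Fréchet distance of surfaces: some simple hard cases. *ESA*, 2010.
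7. K. Buchin, M. Buchin, C. Wenk. Computing the Fréchet distance between simple polygons. *Comput. Geom.* 41, 2008.
8. K. Buchin, T. Ophelders, B. Speckmann. Computing the Fréchet distance between real-valued surfaces. *SODA*, 2017.
9. M. Buchin, A. Krivošija, A. Neuhaus. Computing the Fréchet distance of trees and graphs of bounded tree width. arXiv:2001.10502.
10. T. M. Chan. Approximate nearest neighbor queries revisited. *Discrete Comput. Geom.* 20, 1998.
11. V. Chepoi, F. Dragan. A note on distance approximating trees in graphs. *European J. Combin.* 21, 2000.
12. A. F. Cook IV, A. Driemel, S. Har-Peled, J. Sherette, C. Wenk. Computing the Fréchet distance between folded polygons. arXiv:1103.2865.
13. G. David, S. Semmes. Regular mappings between dimensions. *Publ. Mat.* 44, 2000.
14. B. Di Fabio, C. Landi. The edit distance for Reeb graphs of surfaces. *Discrete Comput. Geom.* 55, 2016.
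15. A. Driemel, S. Har-Peled, C. Wenk. Approximating the Fréchet distance for realistic curves in near linear time. *Discrete Comput. Geom.* 48, 2012.
16. M. Furst, J. Hopcroft, E. Luks. Polynomial-time algorithms for permutation groups. *FOCS*, 1980.
17. M. Godau. *On the complexity of measuring the similarity between geometric objects in higher dimensions.* PhD thesis, Freie Universität Berlin, 1999.
18. W. Jakobsche. Approximating homotopy equivalences of surfaces by homeomorphisms. *Fund. Math.* 118, 1983.
19. H. Kneser. Die kleinste Bedeckungszahl innerhalb einer Klasse von Flächenabbildungen. *Math. Ann.* 103, 1930.
20. A. Nayyeri, A. Sidiropoulos. Computing the Fréchet distance between polygons with holes. *ICALP*, 2015.
21. A. Nayyeri, H. Xu. On computing the Fréchet distance between surfaces. *SoCG*, 2016.
22. A. Nayyeri, H. Xu. On the decidability of the Fréchet distance between surfaces. *SODA*, 2018.
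23. E. Neumann. On the computability of the Fréchet distance of surfaces in the bit-model of real computation. arXiv:1711.02161.
24. J. W. T. Youngs. Homeomorphic approximations to monotone mappings. *Duke Math. J.* 15, 1948.

## A Proofs of Lemmas 1 and 2

For $i=0,\dots,d$, let grid $i$ consist of the hyperplanes on which some coordinate lies in $3R\,(i+(d+1)\mathbb Z)$. In each coordinate, an interval of length at most $2R$ meets at most one of these grids. So every set of diameter at most $2R$ lies in an open cube of one of the $d+1$ grids. The cubes have side $O(R)$.

*Proof of Lemma 1.* Triangulate $Y$ with triangles of size less than $R/2$, so that the $y_i$ are vertices. Every vertex is joined to some $y_i$ by an edge path of size at most $2R$.

We grow a forest from the roots $y_i$ in $d+1$ rounds, one for each grid. In a round, consider the subgraph formed by the edges that map into open cubes of that grid. In each component of this subgraph that already contains a vertex of the forest, extend the forest to all vertices of the component. Every vertex is reached no later than the round of a grid that contains its edge path. A round adds $O(R)$ to the size of any path to a root. So each tree has size $O(R)$.

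Enclose the trees in thin disjoint disks. Delete the tree edges, and reroute the other edges inside each disk radially to its root. This contracts the forest, so the faces remain open disks. Each face lies in the union of one triangle and at most three of the thin disks. ∎

*Proof of Lemma 2.* Choose $2k$ distinct points $z_i\in\operatorname{int}D_i$ and $z'_i\in\operatorname{int}D'_i$. Each pair $z_i,z'_i$ lies in one component of the preimage of an open cube of some grid. Assign the pair to one such grid.

For each grid in turn, move the points $z_i$ assigned to it to their targets, and keep the current positions of the other points fixed. This can be done by a homeomorphism supported in those components, because they are connected open surfaces. The components are disjoint and have size $O(R)$. So the $d+1$ rounds give a homeomorphism $h$ of cost $O(R)$ with $h(z_i)=z'_i$.

Before applying $h$, shrink each $D_i$ to a disk around $z_i$ so small that $h$ maps it into $\operatorname{int}D'_i$. Afterwards, expand its image to $D'_i$. Both operations are supported in thin disjoint neighborhoods of the disks, so they have cost $O(R)$. ∎

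## B Proof of Lemma 10

Let $M$ exceed ten times the diameter of $P(X)\cup Q(Y)$. Define $\hat P(x,t)=(P(x),t)$ on the sphere $\partial(X\times[0,M])$, and define $\hat Q$ in the same way. We call $t$ the *height*. The bottom, the top and the side each contribute at most the ply of the disk. A homeomorphism $X\to Y$ extends to the spheres at the same cost, which gives the first inequality.

For the second inequality, let $h$ be a homeomorphism of the spheres of cost less than $\Delta$, where $\Delta<M/10$. From now on, sizes and costs ignore the height. Let $X[t]$ be the bottom of the first sphere together with its side up to height $t$, and define $Y[t]$ similarly. The maps are constant on vertical segments. So for $0<t<M$ the disks $X[t]$ and $Y[t]$ are at Fréchet distance zero from $P$ and $Q$.

The disk $h(X[4\Delta])$ contains $Y[2\Delta]$ in its interior and stays below height $5\Delta$. Let $\gamma$ be its boundary, and let $A$ be the annulus between $\gamma$ and $\partial Y\times\{2\Delta\}$. Both $A$ and $h^{-1}(A)$ lie in the sides of the spheres.

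Divide $\partial Y\times\{2\Delta\}$ into at least three arcs of size less than $\Delta$. From each division point, draw a vertical segment up to its first point on $\gamma$. These segments cut $A$ into disks $A_i$. The boundary of $A_i$ consists of an arc $\gamma_i$ of $\gamma$ and a path $\beta_i$ formed by two segments and one bottom arc. The path $\beta_i$ has size less than $\Delta$, so $h^{-1}(\beta_i)$ has size less than $3\Delta$.

The horizontal arc $h^{-1}(\gamma_i)$ is homotopic to $h^{-1}(\beta_i)$ in the side, with fixed endpoints. Lifting to the universal cover of $\partial X$ shows that its projection to $\partial X$ is contained in the projection of $h^{-1}(\beta_i)$. So $h^{-1}(\gamma_i)$ has size less than $3\Delta$, and $\gamma_i$ has size less than $5\Delta$. The disk $A_i$ has the same projection to $\partial Y$ as its boundary, again by lifting. Hence $A_i$ has size less than $6\Delta$.

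Now map $h(X[4\Delta])$ homeomorphically onto $Y[3\Delta]$. Keep $Y[2\Delta]$ fixed, and send each $A_i$ to the rectangle above its bottom arc. This has cost at most $6\Delta$. Composing with $h$ gives $\delta_F(P,Q)\le7\Delta$. Letting $\Delta$ decrease to $\delta_F(\hat P,\hat Q)$ completes the proof. ∎
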